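\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}

\title{Strong ill-posedness and gap loss of regularity for generalized SQG\\ in low and critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the generalized surface quasi-geostrophic equation
\[
\partial_t\theta+v\cdot\nabla\theta=0,\qquad v=(-\partial_2,\partial_1)\Lambda^{\gamma-1}\theta,\qquad \gamma\in(-1,1),
\]
on the plane. It conserves the $L^2$ norm and is locally well-posed in $H^\beta$ for $\beta>2+\gamma$.

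We prove strong ill-posedness and non-existence in $H^\beta$ whenever $\max\{\gamma,0\}<\beta\le 2+\gamma$. For $\gamma\le0$, and in particular for SQG, this is the whole range between $L^2$ and the well-posedness regime. For $\gamma>0$ the exponents $0<\beta\le\gamma$ remain open.

Below the critical exponent the solutions instantly lose a fixed number of derivatives. For SQG and any $0<\beta<2$, there are arbitrarily small $H^\beta$ data whose solution, at each time of a prescribed interval $(0,T]$, belongs to $H^s$ exactly when $s\le\beta/(3-\beta)$. These solutions are classical, and they are unique among all weak solutions satisfying the $L^2$ inequality. We also show that non-existence holds for Baire-generic data.
\end{abstract}

\tableofcontents

\section{Introduction}
The surface quasi-geostrophic (SQG) equation describes the temperature on the boundary of a rapidly rotating stratified fluid. Since \cite{CMT} it has also served as a two-dimensional model for the creation of small scales in ideal fluids. It is the case $\gamma=0$ of the generalized SQG (gSQG) family
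\begin{equation}\label{gSQG}
\partial_t\theta+v(\theta)\cdot\nabla\theta=0,\qquad v(\theta)=(-\partial_2,\partial_1)G\theta,\qquad G\theta=\Lambda^{\gamma-1}\theta=c_\gamma|x|^{-1-\gamma}*\theta,
\end{equation}
where $x\in\R^2$, $\Lambda=(-\Delta)^{1/2}$, $c_\gamma>0$ and $\gamma\in(-1,1)$. The limit $\gamma=-1$ is the 2D Euler equation. The velocity has $\gamma$ derivatives fewer than $\theta$, so the critical Sobolev space is $H^{2+\gamma}$.

The results closest to ours are the following.
\begin{itemize}
\item \textbf{Existence.} The equation is locally well-posed in $H^\beta$ for $\beta>2+\gamma$; see \cite{CMT,CCCGW}. Global weak solutions with $L^2$ data are obtained by compactness in \cite{Res,Mar,CCCGW}.
\item \textbf{The critical space.} After the work of Bourgain and Li \cite{BL} on the Euler equation (see also \cite{EJ}), strong ill-posedness of SQG in $H^2$ was proved by C\'ordoba and Mart\'inez-Zoroa \cite{CM} and by Jeong and Kim \cite{JK}. The latter point out that their proof extends to $-1\le\gamma\le0$.
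\item \textbf{Supercritical spaces.} Norm inflation and non-existence for SQG with $\frac32<\beta<2$ are proved in \cite{CM}. C\'ordoba, Lucas-Manch\'on and Mart\'inez-Zoroa \cite{CLM} extended both results to all $\gamma\in(-1,1)$, for
\[
\beta\in[1,2+\gamma)\cap(\tfrac32+\gamma,2+\gamma).
\]
Their paper is our starting point.
\item \textbf{Loss of derivatives.} C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski found solutions of 2D Euler whose Sobolev exponent drops instantly by a fixed amount \cite{CMO1}. For SQG and $\frac32<\beta<2$ they built compactly supported solutions whose exponent decreases continuously in time \cite{CMO2}. Recently Chen, Miao and Xie \cite{CMX} treated SQG for $1<\beta<2$. Their solution instantly leaves $H^s$ for all
\begin{equation}\label{CMXexp}
s>\frac{\beta(3-\beta)}{1+2\beta-\beta^2},
\end{equation}
a threshold which is always larger than $1$.
\item \textbf{Other scales of spaces.} For ill-posedness in $C^k$, H\"older and $W^{k,1}$ spaces we refer to \cite{CM,CJK,CHR}.
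\end{itemize}
The supercritical constructions above use an oscillation of frequency $N$ and relative amplitude $N^{-\beta}$. The gradient of the velocity it creates has size $N^{1+\gamma-\beta}$, and the proofs rely on this being small. This prevents them from reaching $\beta<1+\gamma$. Here we only need the velocity itself to be small. As a result we cover all $\beta>\max\{\gamma,0\}$ below the critical exponent, and a separate argument gives the critical exponent for every $\gamma$.

\subsection{Notation}
\begin{itemize}
\item Throughout, $\gamma\in(-1,1)$ and $\gamma_+=\max\{\gamma,0\}$. We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$, $\T=\R/2\pi\mathbb Z$, and $(r,\alpha)$ for polar coordinates. The norms of $H^s$ and $\dot H^s$ are defined by the Fourier weights $\jb\xi^s$ and $|\xi|^s$.
\item A \emph{smooth solution} on a compact interval $I$ is a solution of \eqref{gSQG} in $C_c^\infty(\R^2\times I)$. We use the standard local theory \cite{CMT,CCCGW} in this form: a datum in $C_c^\infty$ has a unique local smooth solution, which can be continued in either direction of time while its $H^4$ norm stays bounded.
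\item We set
\[
Q_\varphi(f,g)=\frac12\int_{\R^2}\big(f\,v(g)+g\,v(f)\big)\cdot\nabla\varphi\,dx .
\]
By Lemma \ref{lemQ} this form extends continuously to $f,g\in L^2$ and $\varphi\in H^4$.
\item A \emph{weak solution} on $[0,T]$ is a weakly continuous map $\theta:[0,T]\to L^2$ such that
\[
(\theta(t)-\theta(0),\varphi)_{L^2}=\int_0^tQ_\varphi(\theta,\theta)\,dt'\qquad\text{for all }\varphi\in H^4,\ t\in[0,T].
\]
It is \emph{admissible} if $\|\theta(t)\|_{L^2}\le\|\theta(0)\|_{L^2}$ for all $t$. The usual compactness methods produce admissible solutions.
\end{itemize}

\subsection{Main results}
For $\gamma_+<\beta<2+\gamma$ put $\Delta=2+\gamma-\beta$ and
\begin{equation}\label{sstar}
s_*=\beta\,\frac{\beta-\gamma_++\gamma_+\Delta}{\beta-\gamma_++\beta\Delta}\in(\gamma_+,\beta).
\qquad\text{For $\gamma\le0$ this is}\quad s_*=\frac{\beta}{3+\gamma-\beta}.
\end{equation}
The set of exponents that will be lost is
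\[
\mathcal S=(s_*,\infty)\quad\text{if }\beta<2+\gamma,\qquad \mathcal S=[\beta,\infty)\quad\text{if }\beta=2+\gamma .
\]
In both cases $\beta\in\mathcal S$.

\begin{thm}[Strong ill-posedness]\label{thm1}
Let $\gamma_+<\beta\le2+\gamma$ and $s\in\mathcal S$. Given $c_0,M>0$ and $0<t_*\le T$, there is a smooth solution $\theta$ on $[0,T]$ such that
\[
\|\theta(0)\|_{H^\beta}\le c_0,\qquad \|\theta(t)\|_{H^s}\ge M\quad\text{for all }t\in[t_*,T].
\]
If $\beta<2+\gamma$, we can also require $\sup_{[0,T]}\|\theta(t)\|_{H^{s_*}}\le c_0$.
\end{thm}

\begin{thm}[Non-existence and gap loss]\label{thm2}
Let $\gamma_+<\beta\le2+\gamma$ and $c_0,T>0$. There are a datum $\theta_0$ with $\|\theta_0\|_{H^\beta}\le c_0$ and an admissible weak solution $\theta\in C([0,T];L^2)$ starting from it with the following properties.
\begin{enumerate}
\item[(a)] $\theta$ is $C^\infty$ in space and solves \eqref{gSQG} classically.
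\item[(b)] $\theta(t)\notin H^s$ for every $t\in(0,T]$ and every $s\in\mathcal S$. If $\beta<2+\gamma$, then $\theta\in C([0,T];H^{s_*})$.
\item[(c)] Let $\tilde\theta$ be a weak solution on $[0,T']$, $T'\le T$, with datum $\theta_0$. If $\tilde\theta$ is admissible, or if $\tilde\theta\in L^\infty(0,T';H^\sigma)$ for some $\sigma>\frac{2+\gamma}3$, then $\tilde\theta=\theta$.
\end{enumerate}
\end{thm}

\begin{thm}[Generic non-existence]\label{thm3}
Let $\gamma_+<\beta\le2+\gamma$. For all $\theta_0$ in a residual subset of $H^\beta$, no admissible weak solution with datum $\theta_0$ belongs to $L^\infty(0,T;H^s)$ for any $T>0$ and $s\in\mathcal S$.
\end{thm}

\begin{rmk}
If $\beta>\frac{2+\gamma}{3}$, and in particular in the range of \cite{CLM}, Theorem \ref{thm2} excludes every weak solution in $L^\infty_tH^\beta$, admissible or not. The uniqueness class in (c) contains those of \cite{CLM} and \cite{CMX}. For SQG, $s_*=\beta/(3-\beta)$ is strictly smaller than the threshold \eqref{CMXexp}, because $(3-\beta)^2-(1+2\beta-\beta^2)=2(2-\beta)^2$.
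\end{rmk}

\begin{rmk}
Norm inflation is impossible for $\beta=0$ and for $\beta>2+\gamma$. The natural conjecture is that it occurs for all $0<\beta\le2+\gamma$. Theorem \ref{thm1} proves this when $\gamma\le0$. When $\gamma>0$ we do not settle the case $0<\beta\le\gamma$, for a reason explained below. We also do not claim that $s_*$ is the lowest exponent to which a solution can drop. As in \cite{CLM,CMX}, and unlike in \cite{CMO2}, the datum of Theorem \ref{thm2} is not compactly supported.
\end{rmk}

\subsection{Sketch of the proof}
The growth mechanism for $\beta<2+\gamma$ is that of \cite{CM,CMO1,CLM}. A radial vortex $f$ with angular velocity $\Omega(r)$ winds up an oscillation placed outside its support:
\[
\theta\approx f(r)+\varepsilon\,a(\Omega(r))\cos\big(N(\alpha-t\Omega(r))\big),\qquad 1\le t\le\tau .
\]
We justify this approximation for $\tau$ as large as any fixed power of $N$, provided that $\varepsilon(N\tau)^{\gamma_+}$ is bounded by a negative power of $N$. Taking $\varepsilon=N^{-\beta}$ and rescaling gives Theorem \ref{thm1}. Inflation in $H^\beta$ from this ansatz requires $\varepsilon(N\tau)^\beta\gg1$, which is the source of the restriction $\beta>\gamma_+$.

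In the critical case we use a sum of odd-odd bubbles at separated scales, as in \cite{BL,EJ,CM,JK}. We take many weak bubbles and keep their total strain bounded, so that the solution exists up to time $T$.

Theorem \ref{thm2} follows by placing infinitely many solutions far from each other, as in \cite{CM,CLM}. Uniqueness comes from comparing an arbitrary admissible solution with the finite sums in $L^2$. The same comparison and a Baire argument give Theorem \ref{thm3}; see \cite{AS,Gal} for category arguments for 2D Euler.

\subsubsection{Differences with the earlier proofs}
In our regime the gradient of the self-induced velocity can be a positive power of $N$. Gronwall's inequality then amplifies errors by $\exp(N^C)$, and a pseudo-solution with polynomially small error is of no use. We construct instead an expansion whose number of terms $n$ is a larger power of $N$, and whose error is $e^{-n}$. Three ingredients make this possible.

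First, the profiles lie in a Gevrey class close to the analytic one, and derivatives are measured in the variables $y=\Omega(r)$ and $N(\alpha-ty)$, in which the oscillation has frequency one. Second, physical frequencies $k$ below $Nt$ carry the extra weight $Nt/\jb k$. A cancellation in the symmetrized nonlinearity shows that this weight is propagated. Third, we prescribe the solution at time $\tau$ and solve backwards. In that direction the time derivatives of the weights are harmless.

Several of these tools are borrowed. The coordinate $y$ and the Gevrey norms in a sheared frame come from the theory of inviscid damping \cite{BM,IJ}, and the derivative $\Omega'^{-1}\partial_r$ is used for SQG in \cite{CMX}. Solving from a mixed final state goes back to \cite{CaM}. The control of a Kelvin--Helmholtz instability by analyticity goes back to \cite{SSBF}, and high order approximate solutions are used to beat a crude energy estimate in \cite{Gr}. The cancellation is a variable coefficient form of the one behind the weak solutions of \cite{Res}.

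\subsection{Outline of the paper}
Subsection \ref{sec:tech} contains the stability and gluing lemmas. In Subsection \ref{sec:pseudo} we build the pseudo-solutions. Theorem \ref{thm1} is proved in Subsection \ref{sec:super} for $\beta<2+\gamma$ and in Subsection \ref{sec:crit} for $\beta=2+\gamma$. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec:non}.

\section{Strong ill-posedness}
\subsection{Technical lemmas}\label{sec:tech}
The lemmas of this subsection are variants of estimates in \cite{CCCGW,CLM}. Since $|\xi|^\gamma\in L^2_{loc}$ and $\gamma<1$, we have
\[
\|v(f)\|_{L^\infty}\le C\|f\|_{H^2},\qquad \|\nabla v(f)\|_{L^2}\le C\|f\|_{H^2}.
\]

\begin{lma}\label{lemQ}
$|Q_\varphi(f,g)|\le C\|\varphi\|_{H^4}\|f\|_{L^2}\|g\|_{L^2}$.
\end{lma}
\begin{proof}
Up to a constant factor, $Q_\varphi(f,g)$ equals
\[
\iint \mm\,\hat f(\xi_1)\hat g(\xi_2)\hat\varphi(-\xi)\,d\xi_1d\xi_2,\qquad \mm=(\xi_1\wedge\xi_2)\big(|\xi_1|^{\gamma-1}-|\xi_2|^{\gamma-1}\big),\quad \xi=\xi_1+\xi_2 .
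\]
By symmetry assume $|\xi_1|\le|\xi_2|$. We have $|\xi_1\wedge\xi_2|\le|\xi_1||\xi|$, and $1-x^{1-\gamma}\le2(1-x)$ on $[0,1]$. Hence $|\mm|\le2|\xi|^2|\xi_1|^\gamma/|\xi_2|$. For $|\xi_1|\ge1$ this is at most $2|\xi|^2$, and $|\xi|^2\hat\varphi\in L^1$. For $|\xi_1|\le1$ it is at most $4|\xi||\xi_1|^\gamma$, and $|\xi_1|^\gamma\hat f\in L^1(\{|\xi_1|\le1\})$. Young's inequality applies in both regions.
\end{proof}

\begin{lma}\label{lemstab}
Let $\ell\ge4$ be an integer, $I$ a compact interval with an endpoint $t_0$, and $u\in C_c^\infty(\R^2\times I)$. Put $F=\partial_tu+v(u)\cdot\nabla u$ and
\[
\epsilon_0=|I|\exp\Big(C_\ell|I|\big(1+\sup_I\|u\|_{H^{\ell+2}}\big)\Big)\sup_I\|F\|_{H^\ell},
\]
for a suitable constant $C_\ell$. If $\epsilon_0<1$, the smooth solution with $\theta(t_0)=u(t_0)$ exists on $I$, and $\sup_I\|\theta-u\|_{H^\ell}\le\epsilon_0$.
\end{lma}
\begin{proof}
The difference $w=\theta-u$ solves $\partial_tw+v(u+w)\cdot\nabla w+v(w)\cdot\nabla u=-F$. Apply $\partial^a$ with $|a|\le\ell$ and pair with $\partial^aw$.

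The term $v(u+w)\cdot\nabla\partial^aw$ contributes zero. The terms in which all derivatives fall on $v(w)$ contribute $Q_{u+w}(\partial^aw,\partial^aw)$, or $Q_u(w,w)$ if $a=0$, and Lemma \ref{lemQ} applies. The other terms containing $u$ are bounded in $L^2$ by $C\|u\|_{H^{\ell+2}}\|w\|_{H^\ell}$. What remains are products of a derivative of $\nabla v(w)$ and a derivative of $\nabla^2w$, of total order at most $\ell-2$. Moser's product inequality bounds them by $C\|w\|_{H^4}\|w\|_{H^\ell}$. Therefore
\begin{equation}\label{energy}
\Big|\frac d{dt}\|w\|_{H^\ell}\Big|\le C_\ell\big(\|u\|_{H^{\ell+2}}+\|w\|_{H^4}\big)\|w\|_{H^\ell}+\|F\|_{H^\ell}.
\end{equation}
As long as $\|w\|_{H^\ell}\le1$, Gronwall's inequality gives $\|w\|_{H^\ell}\le\epsilon_0$. We conclude by continuity.
\end{proof}

\begin{lma}\label{lemglue}
Let $\theta_1,\theta_2$ be smooth solutions on $[0,T]$. For $|z|$ large, the smooth solution $\theta^z$ with datum $\theta_1(\cdot,0)+\theta_2(\cdot-z,0)$ exists on $[0,T]$. For each $s\ge0$, as $|z|\to\infty$ and uniformly in $t$,
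\[
\|\theta^z-\theta_1-\theta_2(\cdot-z)\|_{H^s}\to0,\qquad \|\theta^z\|_{H^s}^2\to\|\theta_1\|_{H^s}^2+\|\theta_2\|_{H^s}^2 .
\]
\end{lma}
\begin{proof}
For $u=\theta_1+\theta_2(\cdot-z)$, the error $F$ consists of the two cross terms. By the decay of the kernel it is $O(|z|^{-2-\gamma})$ in each $H^\ell$, so Lemma \ref{lemstab} gives existence and the first limit. The second follows from the Riemann--Lebesgue lemma, which holds uniformly on compact subsets of $L^1$.
\end{proof}

\subsection{Pseudo-solutions with exponentially small error}\label{sec:pseudo}
Fix $0<\delta\le\min\{1,1-\gamma\}$ and let $\varsigma=\delta^2/100$. Let $\mathcal G$ be the Gevrey class of functions satisfying $|\partial^ag|\le C^{|a|+1}|a|!^{1+\varsigma}$ on compact sets. It is an algebra containing the analytic functions. It is closed under differentiation and composition, and it contains cutoff functions. We write $\mathcal G_c$ for its compactly supported elements.

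Fix a nonzero radial function $f\ge0$ in $\mathcal G_c(\{1<r<2\})$. It is a steady solution, and $v(f)\cdot\nabla=\Omega(r)\partial_\alpha$ with $\Omega=r^{-1}\partial_rGf$. Since $\partial^aGf=G\partial^af$, the function $\Omega$ is of class $\mathcal G$ for $r>0$. For $r>2$ it is analytic, negative, and tends to zero at infinity. So it has an analytic local inverse $R_1:I_1\to(3,\infty)$ on some open interval $I_1$. Fix a nonzero real $a\in\mathcal G_c(I_1)$ and define
\[
W(r,\alpha,t)=a(\Omega(r))\cos\big(N(\alpha-t\Omega(r))\big)\quad\text{for }r\in R_1(I_1),\qquad W=0\quad\text{elsewhere}.
\]
In this subsection $N$ is a large integer, $t\in[1,\tau]$, and
\begin{equation}\label{param}
\kappa=N^{-\delta},\qquad 1<\tau\le N^{1/\delta},\qquad 0<\varepsilon\le\kappa^3(N\tau)^{-\gamma_+}.
\end{equation}
Constants may depend on $\gamma$, $\delta$ and the fixed profiles. They never depend on $N,\tau,\varepsilon,t$ or on the orders $j,p,q,P$ used below. Our aim is the following statement.

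\begin{prp}\label{prop}
Assume \eqref{param}, with $N$ large enough. There is a smooth solution $\theta$ on $[1,\tau]$ such that, for $0\le s\le3$ and $1\le t\le\tau$,
\begin{equation}\label{close}
\|\theta(t)-f-\varepsilon W(t)\|_{H^s}\le C\kappa^{1/4}\varepsilon(Nt)^s
\end{equation}
and
\begin{equation}\label{twosided}
C^{-1}\varepsilon(Nt)^s\le\|\theta(t)-f\|_{\dot H^s}\le C\varepsilon(Nt)^s .
\end{equation}
\end{prp}

\subsubsection*{The equation in adapted coordinates}
We use one chart for the oscillation and another for the vortex. Let $R_2(y)=y$ on $I_2=(\frac12,\frac52)$, and let $X_i(y,\alpha)=R_i(y)(\cos\alpha,\sin\alpha)$ for $i=1,2$. Choose $\chi_i\in\mathcal G_c(I_i)$ with $\chi_1=1$ near $\supp a$ and $\chi_2=1$ near $[1,2]$. For functions on $\R\times\T$ set $[u,u']=\partial_yu\,\partial_\alpha u'-\partial_\alpha u\,\partial_yu'$ and
\[
G_{ij}u(y,\alpha)=c_\gamma\chi_i(y)\iint\frac{(\chi_j|R_jR_j'|)(y')\,u(y',\alpha')}{|X_i(y,\alpha)-X_j(y',\alpha')|^{1+\gamma}}\,dy'd\alpha' .
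\]
The coefficients $J_i=\chi_i/(R_iR_i')$, $\omega=\chi_2\Omega$ and $b(y)=f'(y)/y$ belong to $\mathcal G_c(\R)$. For pairs $U=(u_1,u_2)$ and $U'=(u_1',u_2')$ define
\begin{align*}
\mathcal TU&=\big((\partial_t+y\partial_\alpha)u_1,\ (\partial_t+\omega\partial_\alpha)u_2\big),\\
\mathcal LU&=\big(0,\ b\,\partial_\alpha(G_{21}u_1+G_{22}u_2)\big),\\
\mathcal B(U,U')_i&=-\frac\varepsilon2J_i\sum_{j=1}^2\big([G_{ij}u_j,u_i']+[G_{ij}u_j',u_i]\big).
\end{align*}
All our pairs will be real, smooth and $2\pi/N$-periodic in $\alpha$, with $\supp u_1\subset\supp a\times\T$ and $\supp u_2\subset[1,2]\times\T$. This class is preserved by $\mathcal L$, by $\mathcal B$, and by solving $\mathcal TU=U'$ with $U(\tau)=0$.

To such a pair we associate the function $U^\flat$ on $\R^2$ that equals $u_i\circ X_i^{-1}$ on the $i$-th annulus and zero elsewhere. Writing \eqref{gSQG} in polar coordinates, we find for $u=f+\varepsilon U^\flat$ that
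\begin{equation}\label{system}
\partial_tu+v(u)\cdot\nabla u=\varepsilon\big(\mathcal TU-\mathcal LU-\mathcal B(U,U)\big)^\flat .
\end{equation}

Let $k=(m,\zeta)$ be the frequency dual to $(\alpha,y)$. By rotation invariance,
\[
G_{ij}e^{\mathrm i(m\alpha+\zeta y)}=g_{ij}(y,k)\,e^{\mathrm i(m\alpha+\zeta y)}
\]
for some symbol $g_{ij}$. We write $\hat g(\nu,k)$ for the Fourier transform of a symbol in $y$, and
\[
\ee(d)=\exp\big(-c|d|^{1/(1+\varsigma)}\big).
\]
The constant $c>0$ may decrease from line to line, so that $\ee(d)$ absorbs fixed powers of $\jb d$. The Fourier transform of a function in $\mathcal G_c$ is bounded by $C\ee$.

\begin{lma}\label{lemsymbol}
Let $g$ be $\chi g_{ij}$ or $\chi\partial_yg_{ij}$, where $\chi\in\mathcal G_c(\R)$ is fixed. If $i\ne j$, then $|\hat g(\nu,k)|\le C\ee(|\nu|+|k|)$. If $i=j$, then
\begin{align}
|\hat g(\nu,k)|&\le C\ee(\nu)\jb k^{\gamma-1},\label{S1}\\
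|\hat g(\nu,k)-\hat g(\nu,k')|&\le C\ee(\nu)\jb k^{\gamma-1}\frac{\jb{k+k'}}{\jb{k'}}\qquad\text{for }|k|\le|k'|.\label{S2}
\end{align}
\end{lma}
\begin{proof}
With $z=(\alpha'-\alpha,y'-y)$ we have $g(y,k)=\int K(y,z)e^{\mathrm ik\cdot z}dz$ for a compactly supported kernel $K$. If $i\neq j$, the two annuli are disjoint. Then $K\in\mathcal G_c$, which gives the claim.

If $i=j$, we split $K$ with a Gevrey cutoff in $|z|$. The part supported away from $z=0$ lies in $\mathcal G_c$ and contributes $O(\ee(|\nu|+|k|))$. Call the other part $K^0$ and its symbol $g^0$, which is defined for all $k\in\R^2$. For $z=\varrho(\cos\vartheta,\sin\vartheta)$, the function $\varrho^{-2}|X_i(y,\alpha)-X_i(y',\alpha')|^2$ is analytic in $(y,\varrho,\vartheta)$. At $\varrho=0$ it equals $R_i^2\cos^2\vartheta+R_i'^2\sin^2\vartheta>0$. Hence, if the cutoff has small support,
\[
K^0=\varrho^{-1-\gamma}H(y,\varrho,\vartheta),\qquad H\in\mathcal G_c,\qquad H(y,0,\vartheta+\pi)=H(y,0,\vartheta).
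\]
The Fourier transform of $H$ in $y$ is bounded by $C\ee(\nu)$ in $C^5_{\varrho,\vartheta}$. So the bounds
\[
|\partial_z^aZ(z)|\le C\ee(\nu)|z|^{\mu-2-|a|},\qquad |a|\le4,
\]
hold with $\mu=1-\gamma$ for $Z=\hat K^0(\nu,z)$. They hold with $\mu=2-\gamma$ for $Z=z\hat K^0(\nu,z)$ and for $Z=\hat K^0(\nu,z)-\hat K^0(\nu,-z)$.

The dyadic piece $|z|\sim2^{-l}$ of such a function $Z$ has Fourier transform at most $C\ee(\nu)2^{-l\mu}\jb{2^{-l}k}^{-4}$. As $0<\mu<4$, the sum over $l\ge0$ is at most $C\ee(\nu)\jb k^{-\mu}$. This proves \eqref{S1}, and also
\[
|\nabla_k\hat g^0(\nu,k)|+|\hat g^0(\nu,k)-\hat g^0(\nu,-k)|\le C\ee(\nu)\jb k^{\gamma-2}.
\]
If $|k+k'|\ge|k'|/2$, then \eqref{S2} follows from \eqref{S1}. Otherwise all points of the segment from $-k$ to $k'$ have modulus between $|k'|/2$ and $|k'|$. We then compare the values of $\hat g^0$ at $k$, $-k$ and $k'$, and obtain \eqref{S2}.
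\end{proof}

\subsubsection*{Weighted norms}
For $k=(m,\zeta)\in N\mathbb Z\times\R$ let $\eta=\zeta+mt$ and define
\[
\rho_1=1+|\eta|+\frac{|m|}N,\qquad w_1=1+\frac{Nt}{\jb k},\qquad
\rho_2=1+|m|t+\kappa|\zeta|,\qquad w_2=Nt .
\]
The functions $\rho_i-1$ are seminorms in $k$. We will use the inequalities
\begin{gather}
|\rho_1(k)-\rho_2(k)|\le3|k|,\qquad \jb k\le CNt\,\rho_i(k),\qquad w_1(k+k')\le C\jb kw_1(k'),\label{W1}\\
|m\zeta'-m'\zeta|+|m'|\le2\min\Big\{N\rho_1(k)\rho_1(k'),\ \frac{\rho_2(k)\rho_2(k')}{\kappa t}\Big\},\label{W2}\\
\jb k^{\gamma-1}\le(Nt)^{\gamma_+-1}w_1(k),\qquad |m|\,w_1(k)\le N\rho_1(k).\label{W3}
\end{gather}
Here \eqref{W1} is immediate, since $\kappa\ge1/N$. For \eqref{W2}, note that $m\zeta'-m'\zeta=m\eta'-m'\eta$. The first part of \eqref{W3} is checked separately for $\jb k\le Nt$ and $\jb k\ge Nt$. The second follows from $|m|t\le|\eta|+|\zeta|$.

Set
\[
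n=\lceil(N\tau)^{10}\rceil,\qquad \lambda=\lambda(t)=\kappa^{1/2}(1+\log t).
\]
With counting measure in $m$, define
\begin{gather*}
\|U\|_p=\sum_{i=1}^2\|\rho_i^{p+3}w_i\hat u_i\|_{L^2(N\mathbb Z\times\R)},\\
E_P(U)=\sum_{p=0}^P\frac{\lambda^p}{p!}\|U\|_p,\qquad D_P(U)=\sum_{p=0}^{P-1}\frac{\lambda^p}{p!}\|U\|_{p+1}.
\end{gather*}
Thus $D_P=\partial_\lambda E_P$.

We write $A_q$ for any sequence of the form $C^{q+1}q!^{1+\varsigma}$. Maximizing in $d$ gives
\begin{equation}\label{moment}
(3d)^q\,\ee(d)\le A_q\jb d^{-2}\qquad(d\ge0).
\end{equation}
By \eqref{param}, for large $N$ we have $\lambda\le\kappa^{1/3}$ and $(2n)^\varsigma\le CN^{20\varsigma/\delta}=C\kappa^{-1/5}$. Since $q!\le(2n)^q$ for $q\le2n$, it follows that
\begin{equation}\label{sumA}
\sum_{q=0}^{2n}(q+1)\frac{\lambda^qA_q}{q!}\le C\qquad\text{for $N$ large}.
\end{equation}
In other words, up to order $2n$ our Gevrey coefficients behave like analytic ones.

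\begin{lma}\label{lemops}
For $1\le P\le2n$,
\begin{align*}
E_{P-1}(\mathcal LU)&\le\frac{C\kappa}tD_P(U),\\
E_{P-1}(\mathcal B(U,U'))&\le\frac{C\kappa}t\big(D_P(U)E_P(U')+E_P(U)D_P(U')\big).
\end{align*}
\end{lma}
\begin{proof}
Consider a term in the $i$-th component that contains $G_{ij}$. We treat the two terms of $\mathcal B$ that contain $G_{11}$ as a single one. The Fourier transform of the term at a frequency $k''$ is an integral of
\begin{align*}
&\mm(\nu,k)\,\hat u_j(k) &&\text{over }k''=k+(0,\nu), &&\text{for }\mathcal L,\\
&\mm(\nu,k,k')\,\hat u_j(k)\hat u_i'(k') &&\text{over }k''=k+k'+(0,\nu), &&\text{for }\mathcal B,
\end{align*}
possibly with $U$ and $U'$ exchanged. Put $d=|\nu|$ if $i=j$ and $d=|\nu|+|k|$ if $i\ne j$. By \eqref{W1}, $\rho_i(k)\le C\jb d\rho_j(k)$. We claim that
\begin{align}
w_2(k'')|\mm|&\le\frac{C\kappa}t\,\ee(d)\,(\rho_jw_j)(k)&&\text{for }\mathcal L,\label{ML}\\
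w_i(k'')|\mm|&\le\frac{C\kappa^2}t\,\ee(d)\,(\rho_jw_j)(k)\,(\rho_iw_i)(k')&&\text{for }\mathcal B.\label{MB}
\end{align}

\emph{1. The linear terms.} They vanish for $m=0$, so we may assume $N\le|m|\le\rho_2(k)/t$. If $j=2$, then by \eqref{S1}
\[
|\mm|\le C\ee(d)|m|\jb k^{\gamma-1}\le C\ee(d)N^{\gamma-1}\rho_2(k)/t,
\]
and $N^{\gamma-1}\le\kappa$. If $j=1$, then $|\mm|\le C\ee(d)\rho_2(k)/t$. We use $w_2\le\jb kw_1(k)$ and $1\le d/N\le\kappa d$. This gives \eqref{ML}.

\emph{2. The bilinear terms without $G_{11}$.} The symbol of $[G_{ij}u,u']$ is
\[
(m\zeta'-m'\zeta)\,g_{ij}(y,k)+\mathrm im'\partial_yg_{ij}(y,k).
\]
If $i=2$, Lemma \ref{lemsymbol} and \eqref{W2} give $|\mm|\le C\varepsilon(\kappa t)^{-1}\ee(d)\rho_2(k)\rho_2(k')$. Since $w_2$ does not depend on the frequency, $w_j\ge1$ and $\varepsilon\le\kappa^3$, we get \eqref{MB}. If $i=1$ and $j=2$, they give $|\mm|\le C\varepsilon N\ee(d)\rho_1(k)\rho_1(k')$. Now \eqref{MB} follows from $N=w_2/t$ and $w_1(k'')\le C\jb dw_1(k')$.

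\emph{3. The self-interaction of the oscillation.} Let $g=J_1g_{11}$ and $h=J_1\partial_yg_{11}$. Adding the two brackets, and omitting the argument $\nu$, we see that $\mm$ is a constant multiple of
\[
\varepsilon\Big\{(m\zeta'-m'\zeta)\big(\hat g(k)-\hat g(k')\big)+\mathrm im'\big(\hat h(k)-\hat h(k')\big)+\mathrm i(m+m')\hat h(k')\Big\}.
\]
For $|k|\le|k'|$ we have $w_1(k+k')\jb{k+k'}/\jb{k'}\le2w_1(k')$. So \eqref{S2} and \eqref{W3} give
\[
w_1(k+k')\big(|\hat g(k)-\hat g(k')|+|\hat h(k)-\hat h(k')|\big)\le C\ee(\nu)(Nt)^{\gamma_+-1}w_1(k)w_1(k').
\]
This inequality is symmetric, so it holds for all $k,k'$. By \eqref{S1} and \eqref{W3} we also have
\[
w_1(k+k')|m+m'||\hat h(k')|\le C\ee(\nu)N\rho_1(k+k')(Nt)^{\gamma_+-1}w_1(k').
\]
Now use \eqref{W2}, $\rho_1(k+k')\le\rho_1(k)\rho_1(k')$ and $w_1(k'')\le C\jb\nu w_1(k+k')$. We obtain
\[
w_1(k'')|\mm|\le C\frac{\varepsilon(Nt)^{\gamma_+}}t\,\ee(\nu)\,(\rho_1w_1)(k)\,(\rho_1w_1)(k'),
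\]
and \eqref{MB} follows from \eqref{param}.

\emph{4. Summation.} In the bilinear case write $\rho=\rho_j(k)$ and $\rho'=\rho_i(k')$. Then $\rho_i(k'')\le\rho+\rho'+3d$, so
\[
\frac{\rho_i(k'')^{p+3}}{p!}\le C\jb d^3(\rho^3+\rho'^3)\sum_{q+p_1+p_2=p}\frac{(3d)^q\rho^{p_1}\rho'^{p_2}}{q!\,p_1!\,p_2!}.
\]
We insert \eqref{MB} and \eqref{moment} and apply Young's inequality. The function $\jb\nu^{-2}$ is placed in $L^1$, the factor that receives the cube in $L^2$, and the other factor in $L^1$. For the last one,
\[
\|\rho_i^{p+1}w_i\hat u_i\|_{L^1}\le\|\rho_i^{-2}\|_{L^2}\|U\|_p\le C\kappa^{-1/2}\|U\|_p .
\]
The result is
\[
\frac{\|\mathcal B(U,U')\|_p}{p!}\le\frac{C\kappa}t\sum_{q+p_1+p_2=p}\frac{A_q}{q!\,p_1!\,p_2!}\big(\|U\|_{p_1+1}\|U'\|_{p_2}+\|U\|_{p_1}\|U'\|_{p_2+1}\big).
\]
In the linear case $\rho_2(k'')\le\rho_j(k)+3d$, and \eqref{ML} gives in the same way
\[
\frac{\|\mathcal LU\|_p}{p!}\le\frac{C\kappa}t\sum_{q+p_1=p}\frac{A_q}{q!\,p_1!}\|U\|_{p_1+1}.
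\]
Multiply by $\lambda^p$, sum over $p\le P-1$, and use \eqref{sumA}.
\end{proof}

\begin{lma}\label{lemtransport}
For $n\le P\le2n$ and almost every $t\in[1,\tau]$,
\[
-\frac d{dt}E_P(U)\le E_P(\mathcal TU)-\frac{\kappa^{1/2}-C\kappa}tD_P(U).
\]
\end{lma}
\begin{proof}
Differentiating $\lambda$ produces the term $-\kappa^{1/2}t^{-1}D_P(U)$. It remains to differentiate the norms $\|U\|_p$, which are Lipschitz in $t$.

For $u_1$ we use the variables $(m,\eta)$. In these variables $\partial_t+y\partial_\alpha$ becomes $\partial_t$, and $\rho_1$ does not depend on $t$. Since $\zeta=\eta-mt$,
\[
-\partial_t\log\frac{Nt}{\jb k}=-\frac1t-\frac{m\zeta}{\jb k^2}=\frac1t\Big(\frac{\zeta^2-\eta\zeta}{\jb k^2}-1\Big).
\]
The middle expression is at most $1$, and it is negative if $m=0$. If $m\ne0$, then $\jb k\ge N$, and the last expression is at most $|\eta|/(Nt)$. Hence
\[
-\partial_tw_1\le w_1\min\{\rho_1/(Nt),\,1\}.
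\]
We use the first bound for $p<P$ and the second for $p=P$. Apart from the term containing $\mathcal TU$, the contribution of $u_1$ is at most
\[
\frac{D_P(U)}{Nt}+\frac{\lambda^P}{P!}\|U\|_P\le\Big(\frac1{Nt}+\frac\lambda P\Big)D_P(U)\le\frac{2\kappa}tD_P(U).
\]

For $u_2$ we use the variables $(m,\zeta)$. The multiplier $\rho_2^{p+3}w_2$ increases with $t$, so its derivative has the favourable sign. The operator $\omega\partial_\alpha$ is skew-symmetric, so only its commutator with this multiplier contributes. A shift of $\zeta$ by $\nu$ changes $\rho_2$ by at most $\kappa|\nu|$, and $|m|\le\rho_2/t$. The Fourier kernel of the commutator is therefore bounded by
\[
C|m||\hat\omega(\nu)|\,w_2\,(p+3)\kappa|\nu|(\rho_2+|\nu|)^{p+2}\le\frac{C\kappa}t(p+3)\,\ee(\nu)\,w_2\,\rho_2^3(\rho_2+|\nu|)^p .
\]
Expand the last power, and use \eqref{moment}, \eqref{sumA} and $p+3\le(q+1)(p-q+3)$. The commutators contribute at most
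\[
\frac{C\kappa}t\sum_{p=0}^P(p+3)\frac{\lambda^p}{p!}\|U\|_p\le\frac{C\kappa}t\big(3\|U\|_0+4\lambda D_P(U)\big)\le\frac{C\kappa}tD_P(U).\qedhere
\]
\end{proof}

\subsubsection*{The expansion}
Let $U^{(0)}=\big(a(y)\cos N(\alpha-ty),\,0\big)$. Then $\mathcal TU^{(0)}=0$ and $(U^{(0)})^\flat=W$. For $1\le j\le n$ define $U^{(j)}$ by
\[
\mathcal TU^{(j)}=\mathcal LU^{(j-1)}+\sum_{l+l'=j-1}\mathcal B(U^{(l)},U^{(l')}),\qquad U^{(j)}(\tau)=0 .
\]

\begin{lma}\label{lemseries}
For $N$ large and $1\le t\le\tau$,
\[
\mathcal E(t):=\sum_{j=0}^n\kappa^{-j/4}E_{2n-j}(U^{(j)})\le C .
\]
\end{lma}
\begin{proof}
The Fourier transform of $u_1^{(0)}$ is supported on $m=\pm N$, where it is a constant multiple of $\hat a(\eta)$. There $w_1\le\rho_1=2+|\eta|$ by \eqref{W3}. So $\|U^{(0)}\|_p\le A_p$, and \eqref{sumA} gives $\mathcal E(\tau)\le C_1$ for some constant $C_1$.

Let $\mathcal D=\sum_{j=0}^n\kappa^{-j/4}D_{2n-j}(U^{(j)})$. Apply Lemma \ref{lemtransport} to $U^{(j)}$ with $P=2n-j$. For $j\ge1$, apply Lemma \ref{lemops} to its source with $P=2n-j+1$. This value is at most $2n-l$ for all $l\le j-1$, and $E_P$, $D_P$ increase with $P$. Summing over $j$ we get
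\[
-\frac{d\mathcal E}{dt}\le-\frac1t\Big(\kappa^{1/2}-C\kappa^{3/4}(1+\mathcal E)\Big)\mathcal D .
\]
For $N$ large the right-hand side is nonpositive whenever $\mathcal E\le2C_1$. By continuity, going backwards from $\tau$, we have $\mathcal E\le C_1$ on $[1,\tau]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $U=\sum_{j=0}^nU^{(j)}$. Our pseudo-solution is $u=f+\varepsilon U^\flat$. By \eqref{W1} and interpolation, every pair $V$ satisfies
\begin{equation}\label{toSobolev}
\|V^\flat\|_{H^s}\le C(Nt)^s\|V\|_0\quad(0\le s\le3),\qquad \|V^\flat\|_{H^{p+3}}\le C(Nt)^{p+3}\|V\|_p\quad(p\le3).
\end{equation}
Since $\lambda\ge N^{-1/2}$, Lemma \ref{lemseries} gives $\|U-U^{(0)}\|_0\le C\kappa^{1/4}$ and $\|U\|_3\le CN^{3/2}$. Hence $u$ satisfies \eqref{close}, and $\|u\|_{H^6}\le C(N\tau)^8$.

By construction,
\[
\mathcal TU-\mathcal LU-\mathcal B(U,U)=-\mathcal LU^{(n)}-\sum_{\substack{l,l'\le n\\ l+l'\ge n}}\mathcal B(U^{(l)},U^{(l')}).
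\]
Use Lemma \ref{lemops} with $P=2$, the inequalities $\|\cdot\|_1\le\lambda^{-1}E_1$ and $D_2\le2\lambda^{-1}E_2$, and Lemma \ref{lemseries}. They bound the norm $\|\cdot\|_1$ of this expression by $CN\kappa^{n/4}$. By \eqref{system} and \eqref{toSobolev}, for $N$ large,
\[
\|\partial_tu+v(u)\cdot\nabla u\|_{H^4}\le C\varepsilon(N\tau)^5\kappa^{n/4}\le\varepsilon e^{-n}.
\]
Now apply Lemma \ref{lemstab} with $\ell=4$ and $t_0=\tau$. As $n\ge(N\tau)^{10}$, we obtain a smooth solution on $[1,\tau]$ with
\[
\|\theta-u\|_{H^4}\le\varepsilon\tau\exp\big(C(N\tau)^9-n\big)\le\varepsilon\kappa .
\]
This proves \eqref{close}.

Direct differentiation shows that $\|W\|_{L^2}\le C$, $\|W\|_{H^3}\le C(Nt)^3$ and $\|\partial_rW\|_{L^2}\ge cNt$. The function $s\mapsto\log\big((Nt)^{-s}\|W\|_{\dot H^s}\big)$ is thus convex, bounded above on $[0,3]$, and bounded below at $s=1$. So it is bounded on $[0,3]$, uniformly in $N$ and $t$. Together with \eqref{close}, this gives \eqref{twosided}.
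\end{proof}

\subsection{Proof of the strong ill-posedness in the supercritical case}\label{sec:super}
Let $\gamma_+<\beta<2+\gamma$. We may assume $s_*<s\le\beta$. Put $\sigma=\gamma_+\Delta/(\beta-\gamma_+)$, so that \eqref{sstar} reads
\[
s_*=\frac{\beta(1+\sigma)}{1+\sigma+\Delta}.
\]
Choose $h\in(0,\Delta)$ so small that the function
\[
\Gamma(s')=(1+\sigma+\Delta)(s'-s_*)-(1+\beta)h
\]
is positive at $s'=s$. For a large parameter $\mu$ set
\[
L=\mu^{\Delta-h},\qquad N=\lceil\mu^{\sigma+h}\rceil,\qquad\varepsilon=N^{-\beta},\qquad\tau=1+LT .
\]
Then
\[
\varepsilon(N\tau)^{\gamma_+}\le C_T\,\mu^{-(\sigma+h)(\beta-\gamma_+)+\gamma_+(\Delta-h)}=C_T\,\mu^{-\beta h}.
\]
So there is $\delta>0$, depending only on $\gamma,\beta,h$, such that \eqref{param} holds for all large $\mu$. We fix this $\delta$ and the corresponding profiles $f$ and $a$. Let $\theta$ be given by Proposition \ref{prop}. By scaling,
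\[
\Theta(x,t)=L\mu^{-1-\gamma}\theta(\mu x,1+Lt)
\]
is a smooth solution on $[0,T]$. The rescaling multiplies $\dot H^{s'}$ norms by $L\mu^{s'-2-\gamma}=\mu^{s'-\beta-h}$. In particular the rescaled vortex $f_\mu=L\mu^{-1-\gamma}f(\mu\,\cdot)$ satisfies $\|f_\mu\|_{H^\beta}\le C\mu^{-h}$. By \eqref{twosided}, for $0\le s'\le\beta$,
\[
\|\Theta(t)-f_\mu\|_{\dot H^{s'}}\asymp\mu^{s'-\beta-h}N^{s'-\beta}(1+Lt)^{s'} .
\]
At $t=0$ this gives $\|\Theta(0)\|_{H^\beta}\le C\mu^{-h}$. Moreover $\mu^{s'-\beta-h}N^{s'-\beta}L^{s'}\asymp\mu^{\Gamma(s')}$, and $\Gamma(s')\le-h$ for $s'\le s_*$. Therefore
\[
\sup_{[0,T]}\|\Theta\|_{H^{s_*}}\le C_T\mu^{-h},\qquad \inf_{[t_*,T]}\|\Theta\|_{H^s}\ge c\,t_*^s\mu^{\Gamma(s)}-C\mu^{-h}.
\]
Taking $\mu$ large proves Theorem \ref{thm1} in this case. \qed

\subsection{Proof of the strong ill-posedness in the critical case}\label{sec:crit}
Let $s=\beta=2+\gamma$. Fix a nonzero $\phi\in C_c^\infty(\{1<|x_1|,|x_2|<2\})$ that is odd in each variable and satisfies $x_1x_2\phi\ge0$. Given $K\ge1$ and a large even integer $J$, let $\theta$ be the local smooth solution with datum
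\[
\theta(x,0)=\frac KJ\sum_{j=1}^JJ^{-j(1+\gamma)}\phi(J^jx).
\]
Below, constants written $C_K$ may depend on $K$ and $T$. The others depend only on $\gamma$ and $\phi$.

Transporting each summand by the flow of $v(\theta)$, we write
\[
\theta(x,t)=\frac KJ\sum_{j=1}^JJ^{-j(1+\gamma)}\phi_j(J^jx,t).
\]
By uniqueness, $\theta$ stays odd in each variable. So the flow preserves the quadrants and commutes with both reflections. Each $\phi_j$ is therefore odd in each variable, satisfies $x_1x_2\phi_j\ge0$, and has the same $L^p$ norms as $\phi$. It solves
\begin{equation}\label{bubble}
\partial_t\phi_j+\frac KJ\sum_{i=1}^JJ^{j-i}v(\phi_i)(J^{i-j}x)\cdot\nabla\phi_j=0 .
\end{equation}
By symmetry $v(\phi_i)(x)=S_i(t)(-x_1,x_2)+O(|x|^2)$ near the origin, where
\[
S_i=\partial_1\partial_2G\phi_i(0)=c_\gamma(1+\gamma)(3+\gamma)\int\frac{x_1x_2}{|x|^{5+\gamma}}\phi_i\,dx\ge0 .
\]
Put $b_j(t)=\frac KJ\sum_{i<j}\int_0^tS_i\,dt'$. Then $0=b_1\le b_2\le\dots\le b_J$.

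\medskip\noindent\emph{1. Existence up to time $T$.} Consider an interval $[0,T']\subset[0,T]$ on which, for all $j$,
\begin{equation}\label{boot}
\|\phi_j\|_{H^4}\le H,\qquad \supp\phi_j\subset\big\{\tfrac12\le e^{b_j}|x_1|\le3,\ \tfrac12\le e^{-b_j}|x_2|\le3\big\}.
\end{equation}
The constant $H=H(K,T)$ is chosen below. On $\supp\phi_j$ we have $|x_1x_2|\ge\frac14$ and $\frac12\le|x|\le5e^{b_j}$. As the $L^1$ norm is conserved,
\begin{equation}\label{strain}
c_1e^{-6b_j}\le S_j\le C_1,\qquad 0\le\dot b_j\le C_1K .
\end{equation}
In particular all the supports lie in a compact annulus $\mathcal A$ that depends only on $K$ and $T$.

Let $J$ be large. For $i<j$, Taylor's formula shows that $J^{j-i}v(\phi_i)(J^{i-j}x)$ differs from $S_i(-x_1,x_2)$ by at most $C_KJ^{i-j}$ in $C^4(\mathcal A)$. For $i>j$, the decay of the kernel bounds its $C^4(\mathcal A)$ norm by $C_KJ^{(j-i)(3+\gamma)}$. So the velocity in \eqref{bubble} is
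\[
\dot b_j(-x_1,x_2)+\frac KJv(\phi_j)+e_j,\qquad \|e_j\|_{C^4(\mathcal A)}\le\frac{C_K}J .
\]
We use the estimate behind \eqref{energy}, with $u=0$, for the middle term, and the Leibniz rule for the other two. This gives
\[
\frac d{dt}\|\phi_j\|_{H^4}\le C_2\Big(K+\frac{C_K(1+H)}J\Big)\|\phi_j\|_{H^4}.
\]
Also, along a trajectory in $\supp\phi_j$, the point $(e^{b_j}x_1,e^{-b_j}x_2)$ moves with speed at most $C_K(1+H)/J$.

Choose $H=2\|\phi\|_{H^4}e^{C_2(K+1)T}$. For $J$ large, both conditions in \eqref{boot} then improve strictly. By continuity, $\theta$ exists and \eqref{boot} holds on all of $[0,T]$.

\medskip\noindent\emph{2. Growth.} For $j>J/2$, \eqref{strain} and the ordering of the $b_i$ give $\dot b_j\ge\frac12c_1Ke^{-6b_j}$. Hence $e^{6b_j(t)}\ge3c_1Kt$. Since $\phi_j$ is supported in $|x_1|\le3e^{-b_j}$, Poincar\'e's inequality gives $\|\phi_j\|_{\dot H^1}\ge ce^{b_j}$. Interpolating with the conserved $L^2$ norm, and using $\beta>1$, we get
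\[
\|\phi_j(t)\|_{\dot H^\beta}\ge c(Kt_*)^{1/6}\qquad\text{for }j>J/2,\ t\in[t_*,T].
\]
The map $\phi_j\mapsto J^{-j(1+\gamma)}\phi_j(J^j\cdot)$ preserves the $\dot H^\beta$ norm and multiplies the $\dot H^{\beta\pm1}$ norms by $J^{\pm j}$. The $\dot H^\beta$ product of the $i$-th and $j$-th rescaled functions is therefore at most $H^2J^{-|i-j|}$ in absolute value. Thus
\[
\Big|\,\|\theta\|_{\dot H^\beta}^2-\frac{K^2}{J^2}\sum_j\|\phi_j\|_{\dot H^\beta}^2\Big|\le\frac{4K^2H^2}{J^2}.
\]
We also have $\|\theta\|_{L^2}\le CK/J$. For $J$ large we conclude that
\[
\|\theta(0)\|^2_{H^\beta}\le\frac{CK^2}J,\qquad \|\theta(t)\|_{H^\beta}^2\ge c(Kt_*)^{1/3}\|\theta(0)\|_{H^\beta}^2\quad\text{for }t\in[t_*,T].
\]

\medskip\noindent\emph{3. Copies.} Choose $K$ with $c(Kt_*)^{1/3}c_0^2/4>M^2$, and then $J$ so large that $\|\theta(0)\|_{H^\beta}\le c_0/2$. There is an integer $q$ with $c_0^2/4\le q\|\theta(0)\|_{H^\beta}^2\le c_0^2/2$. Gluing $q$ distant translates of $\theta$ with Lemma \ref{lemglue} completes the proof of Theorem \ref{thm1}. \qed

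\section{Non-existence of solutions}\label{sec:non}
We begin with two lemmas on weak solutions: a relative energy estimate and an Onsager-type criterion. By Lemma \ref{lemQ}, a weak solution is Lipschitz in time with values in $H^{-4}$. This justifies the differentiations below.

\begin{lma}\label{lemws}
Let $u$ be a smooth solution on $[0,T]$. There is a constant $L(u)\ge1$ such that every admissible weak solution $\theta$ on $[0,T']$, $T'\le T$, satisfies
\[
\|\theta(t)-u(t)\|_{L^2}\le L(u)\,\|\theta(0)-u(0)\|_{L^2}\qquad\text{for }t\in[0,T'].
\]
\end{lma}
\begin{proof}
By incompressibility and density, $Q_u(u,u)=0$ and $2Q_u(\theta,u)=(\theta,v(u)\cdot\nabla u)_{L^2}$. Hence
\[
\frac d{dt}(\theta,u)_{L^2}=Q_u(\theta,\theta)-2Q_u(\theta,u)=Q_u(\theta-u,\theta-u).
\]
The $L^2$ norm of $u$ is constant and $\theta$ is admissible. So Lemma \ref{lemQ} gives
\[
\|\theta(t)-u(t)\|_{L^2}^2\le\|\theta(0)-u(0)\|_{L^2}^2+C\int_0^t\|u\|_{H^4}\|\theta-u\|_{L^2}^2\,dt',
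\]
and Gronwall's inequality applies.
\end{proof}

\begin{lma}\label{lemons}
A weak solution in $L^\infty(0,T;H^\sigma)$ with $\sigma>\frac{2+\gamma}3$ has constant $L^2$ norm.
\end{lma}
\begin{proof}
Let $\chi\in C_c^\infty$ be radial and equal to $1$ near the origin, and let $\chi_R=\chi(\cdot/R)$. Then $\frac d{dt}(\theta,\chi_R(D)\theta)_{L^2}=2Q_{\chi_R(D)\theta}(\theta,\theta)$. This is a constant multiple of
\[
\int_{\xi_1+\xi_2+\xi_3=0}(\xi_1\wedge\xi_2)|\xi_1|^{\gamma-1}\chi_R(\xi_3)\,\hat\theta(\xi_1)\hat\theta(\xi_2)\hat\theta(\xi_3),
\]
which converges absolutely because $2\sigma\ge\gamma_+$. Exchanging $\xi_2$ and $\xi_3$, we may replace $\chi_R(\xi_3)$ by $\frac12(\chi_R(\xi_3)-\chi_R(\xi_2))$. This factor tends to zero pointwise as $R\to\infty$.

Let $\xi_-$ and $\xi_+$ be the least and the greatest of the $|\xi_i|$. Uniformly in $R$ we have $|\chi_R(\xi_3)-\chi_R(\xi_2)|\le C|\xi_1|/\xi_+$. Also $|\xi_1\wedge\xi_2|\le\xi_-\xi_+$. The multiplier is therefore bounded by
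\[
C\xi_-|\xi_1|^\gamma\le C\xi_-^{1+\gamma-\gamma_+}\xi_+^{\gamma_+}\le C\jb{\xi_-}^{1+\gamma-2\sigma}\jb{\xi_+}^{2\sigma}.
\]
The two largest frequencies are comparable, and $\|\jb\xi^{1+\gamma-2\sigma}\hat\theta\|_{L^1}\le C\|\theta\|_{H^\sigma}$ since $3\sigma>2+\gamma$. So the integrand has a majorant independent of $R$, with integral at most $C\|\theta\|_{H^\sigma}^3$. Integrate in time and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $s_j=s_*+(\beta-s_*)/j$ if $\beta<2+\gamma$, and $s_j=\beta$ otherwise. We define smooth solutions $\Theta_j$ on $[0,T]$ by induction, starting from $\Theta_0=0$. Given $\Theta_0,\dots,\Theta_{j-1}$, put
\[
\epsilon_j=\frac{2^{-j}c_0}{\max_{i<j}L(\Theta_i)} .
\]
Theorem \ref{thm1} gives a smooth solution $\theta_j$ on $[0,T]$ with
\[
\|\theta_j(0)\|_{H^\beta}\le\epsilon_j,\qquad \|\theta_j(t)\|_{H^{s_j}}\ge j\quad\text{for }t\in[T/j,T].
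\]
If $\beta<2+\gamma$, we also require $\sup_t\|\theta_j\|_{H^{s_*}}\le\epsilon_j$. By Lemma \ref{lemglue}, after translating $\theta_j$ far enough, there is a smooth solution
\[
\Theta_j=\Theta_{j-1}+\theta_j+r_j,\qquad r_j(0)=0,\qquad\sup_t\|r_j\|_{H^{j+3}}\le2^{-j}.
\]
We also arrange that the supports of the $\theta_j$, for all times, lie in fixed balls $B_j$ at mutual distance at least $2$.

The sequence $\Theta_j$ converges in $C([0,T];L^2)$ to
\[
\theta=\sum_j\theta_j+\mathcal R,\qquad \mathcal R=\sum_jr_j\in\bigcap_\ell C([0,T];H^\ell).
\]
Its initial value $\theta_0=\sum_j\theta_j(0)$ satisfies $\|\theta_0\|_{H^\beta}\le c_0$. By Lemma \ref{lemQ}, $\theta$ is a weak solution. Its $L^2$ norm is constant, so it is admissible.

\emph{Proof of (a).} The sum $\sum_j\theta_j$ is locally finite. So $\Theta_j\to\theta$ locally uniformly, together with all spatial derivatives. The same holds for the velocities, because the kernel of $v$ and its derivatives are square integrable away from the origin. We can therefore pass to the limit pointwise in the equation, integrated in time.

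\emph{Proof of (b).} If $\beta<2+\gamma$, the series converges in $C([0,T];H^{s_*})$. Now let $t>0$ and $s\in\mathcal S$; we may assume $s\le\beta<3$. Take cutoffs $\chi_j$, uniformly bounded in $C^3$, equal to $1$ on $B_j$ and to $0$ on the other balls. They are uniformly bounded multipliers on $H^s$, and $\theta_j=\chi_j(\theta-\mathcal R)$. For large $j$ we have $s_j\le s$ and $T/j\le t$, so
\[
j\le\|\theta_j(t)\|_{H^s}\le C\|\theta(t)-\mathcal R(t)\|_{H^s}.
\]
Hence $\theta(t)\notin H^s$.

\emph{Proof of (c).} By Lemma \ref{lemons} we may assume that $\tilde\theta$ is admissible. Lemma \ref{lemws} gives
\[
\|\tilde\theta(t)-\Theta_j(t)\|_{L^2}\le L(\Theta_j)\sum_{i>j}\epsilon_i\le2^{-j}c_0 .
\]
Letting $j\to\infty$ we find $\tilde\theta=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $s_j$ be as in the previous proof. Let $\mathcal F_{j,l}\subset H^\beta$ be the set of data that have an admissible weak solution on $[0,1/l]$ with $\|\theta(t)\|_{H^{s_j}}\le l$ for all $t$. By weak continuity, a bound for almost every $t$ implies the same bound for every $t$. So the exceptional data lie in $\bigcup_{j,l}\mathcal F_{j,l}$, and it suffices to show that each of these sets is nowhere dense.

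Let $\mathcal O\subset H^\beta$ be open and nonempty. It contains a datum in $C_c^\infty$, whose smooth solution exists on some interval $[0,T]$ with $T\le1/l$. Using Lemma \ref{lemglue}, glue to it a solution from Theorem \ref{thm1} with $s=s_j$, $t_*=T$, $M=2l$ and $c_0$ small. We obtain a smooth solution $u$ with $u(0)\in\mathcal O$ and $\|u(T)\|_{H^{s_j}}>l$.

The ball $\{\|\cdot\|_{H^{s_j}}\le l\}$ is closed in $L^2$, so $u(T)$ is at positive $L^2$ distance from it. By Lemma \ref{lemws}, some neighbourhood of $u(0)$ in $H^\beta$ does not meet $\mathcal F_{j,l}$.
\end{proof}

\end{document}
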